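# Semicontinuity of dynamical degrees: correspondences, semigroups and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all dynamical degrees are Zariski lower semicontinuous in families of dominant algebraic correspondences, over any Noetherian base. We prove the same for the joint dynamical degrees of finitely many rational maps, together with a Berger–Wang formula. For a single rational map we make semicontinuity quantitative, with an optimal exponential rate and a polynomial bound on the locus where a dynamical degree drops by ε. We also give an explicit lower bound for the first dynamical degree in every dimension.

## 1. Introduction

Let $X$ be an integral projective variety of dimension $d\ge1$ over an algebraically closed field $K$, and let $L$ be an ample line bundle. A *correspondence* $F$ is a nonzero effective $d$-cycle on $X\times X$ all of whose components dominate both factors. The graph of a dominant rational map is an example. Correspondences are composed over dense open sets, with multiplicities [DS, Tr]. For $0\le k\le d$ put
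$$\deg_kF=(\mathrm{pr}_1^*L)^{d-k}\cdot(\mathrm{pr}_2^*L)^k\cdot F,\qquad \lambda_k(F)=\lim_{n\to\infty}(\deg_kF^n)^{1/n}.$$

Let $S$ be a Noetherian scheme. Let $\mathcal X\to S$ be flat and projective, with geometrically integral fibres of dimension $d$ and a relatively ample line bundle. A *family of correspondences* is a separated $S$-scheme $\mathcal Z$ of finite type, surjective over $S$, with two flat quasi-finite $S$-morphisms $p,q:\mathcal Z\to\mathcal X$. On the geometric fibre at $s\in S$, the correspondence $F_s$ is the closure of $(p,q)_*[\mathcal Z_s]$.

We do not assume that $\mathcal Z$ is proper. By the fibrewise flatness criterion, the definition therefore covers the following cases.

* A rational $S$-map $f$ of $\mathcal X$ inducing a dominant rational map on each fibre. Take for $\mathcal Z$ the open set where $f$ is defined, flat and quasi-finite. We call this a *family of maps*.
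* A flat family of $d$-dimensional closed subschemes of $\mathcal X\times_S\mathcal X$. Take the open set where both projections are flat and quasi-finite. Then $F_s$ is the part of the fibre dominating both factors, which we assume nonzero.

### Previous results

Böhning, von Bothmer and Sosna [BBS, Theorem 3.1] proved that, for smooth complex families of birational maps, the sets $\{s:\lambda_k(f_s)\le a\}$ are countable unions of closed sets. Xie proved that they are closed, for birational maps of surfaces in [X1] and for all families of maps in [X2]. The latter theorem implies a conjecture of Call and Silverman [SC]. It is the strongest previous semicontinuity theorem that I know, and it states no rate.

Xie's proof uses the log-concavity of $k\mapsto\lambda_k$, which fails for correspondences. For example, the sum of the graphs of the identity and of the squaring map of $\mathbb P^2$ has dynamical degrees $2,3,5$.

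Recently Hu [Hu], building on Hu–Jiang [HJ], bounded the second differences of $\log\deg_kf^n$ for a single map $f$. He deduced sharp bounds and asymptotics for these degree sequences. A version of his estimate for arbitrary words, proved in §2, is a key input here.

### New results

**Theorem A.**

1. For all $d,D,\varepsilon>0$ there is $n_0$ with the following property. For every $K,X,L$ with $\dim X=d$, and every correspondence $F$ with $\max_j\deg_jF\le D$,
$$\Big|\frac1n\log\deg_kF^n-\log\lambda_k(F)\Big|\le\varepsilon\qquad(n\ge n_0,\ 0\le k\le d).$$
2. For every family of correspondences, every $k$ and every $a\in\mathbb R$, the set $\{s\in S:\lambda_k(F_s)\le a\}$ is Zariski closed.

For dominant rational self-maps $f_1,\dots,f_r$ of $X$ and a word $w=i_1\cdots i_n$, put $f_w=f_{i_n}\circ\dots\circ f_{i_1}$. The *joint dynamical degree* is
$$\widehat\lambda_k(f_1,\dots,f_r)=\lim_{n\to\infty}\max_{|w|=n}(\deg_kf_w)^{1/n}.$$

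**Theorem B.** For $r$ families of maps of $\mathcal X$, the function $s\mapsto\widehat\lambda_k(f_{1,s},\dots,f_{r,s})$ is Zariski lower semicontinuous. Moreover,
$$\widehat\lambda_k(f_1,\dots,f_r)=\sup_{|w|\ge1}\lambda_k(f_w)^{1/|w|}.$$
In particular, a finitely generated semigroup of dominant rational maps whose first degrees grow exponentially in the word length contains an element with $\lambda_1>1$.

The analogous formula for matrices is due to Berger and Wang [BW]. Its version for hyperbolic spaces [OR, BF] covers birational maps of surfaces.

Next consider a family of maps over an integral base $S$ with generic point $\eta$. Write $\lambda_j=\lambda_j(f_\eta)$ and set
$$\theta=\max\Big\{\frac{\sqrt{\lambda_{j-1}\lambda_{j+1}}}{\lambda_j}\ :\ 0<j<d,\ \lambda_j^2>\lambda_{j-1}\lambda_{j+1}\Big\}<1,$$
with $\theta=0$ if there is no such $j$. The *size* of a polynomial over a field is its degree. Over $\mathbb Z$, it is the maximum of its degree and the logarithm of the sum of the absolute values of its coefficients.

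**Theorem C.**

1. For every $\rho\in(\theta,1)$ there is a constant $C$ with the following property. If $s\in S$ and $\deg_jf_s^n=\deg_jf_\eta^n$ for all $j$ and for $n=N,N+1$, then
$$0\le\lambda_k(f_\eta)-\lambda_k(f_s)\le C\rho^N\qquad(0\le k\le d).$$
In general the threshold $\theta$ cannot be lowered.
2. Suppose $S=\operatorname{Spec}\Lambda[y_1,\dots,y_m]/\mathfrak p$, where $\Lambda$ is a field or $\mathbb Z$. There are $A,C>0$ such that, for every $\varepsilon\in(0,1)$, some polynomial $Q\notin\mathfrak p$ of size at most $C\varepsilon^{-A}$ vanishes at every $s$ with $\lambda_k(f_s)\le\lambda_k(f_\eta)-\varepsilon$ for some $k$.

Thus in a family over a curve, only $O(\varepsilon^{-A})$ parameters have a drop of at least $\varepsilon$. The Call–Silverman conjecture asked for finiteness of this set. For a map $f$ over $\mathbb Q$ and its reductions $f_p$, we obtain
$$0\le\lambda_k(f)-\lambda_k(f_p)=O\big((\log p)^{-1/A}\big)\qquad(p\to\infty).$$
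This quantifies the convergence proved in [X2].

**Theorem D.** Let $F$ be a correspondence and put $\delta_n=\deg_1(F^n)/(L^d)$. Then
$$\lambda_1(F)\ \ge\ \frac{\delta_d}{2d^{2d-1}\,\delta_1^{\,d-1}}.$$
For $1\le j<d$, no inequality $\lambda_1\ge c(d)\,\delta_j/\delta_1^{j-1}$ with $c(d)>0$ holds, even for birational maps of $\mathbb P^d$.

For maps of surfaces such an inequality is due to Xie [X1, X2], who obtained the better constant $4$. Applied to $F^n$, Theorem D gives explicit lower bounds converging to $\lambda_1(F)$. In contrast, the number $n_0$ in Theorem A comes from a compactness argument and is not explicit.

The proof of Theorem A writes a correspondence as a finite sum of field automorphisms. Each word in these automorphisms has log-concave degrees. We then construct exponentially many words whose degree growth is guaranteed by finitely many intersection numbers. This follows the strategy used by Feng and Shmerkin [FS] for the pressure of matrix cocycles. Their invariant cones are replaced by a numerical gluing lemma, in the spirit of the avalanche principle of Goldstein and Schlag [GS].

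## 2. From correspondences to words

### 2.1 Intersection inequalities

Write $A\le B$ if $B-A$ is pseudoeffective. Intersecting with $d-1$ nef classes preserves this order, and a product of $d$ nef and big classes is positive. We use three facts about nef real classes on a $d$-dimensional projective variety, in any characteristic.

* **Hodge index theorem** (see [BH, Theorem 4.6]). If $\Theta$ is a product of $d-2$ nef classes, the form $b(x,y)=x\cdot y\cdot\Theta$ has at most one positive eigenvalue. In particular, $k\mapsto A^kB^{d-k}$ is log-concave.
* **Siu's inequality** ([La, Theorem 2.2.15]; see [Da] for arbitrary characteristic). If $B^d>0$ and $A\cdot B^{d-1}\le B^d$, then $A\le dB$.
* **Reverse Khovanskii–Teissier inequality** [JL]. One has $(A^d)(B^kC^{d-k})\le\binom dk(B^kA^{d-k})(A^kC^{d-k})$.

The first fact implies Ptolemy's inequality for four nef classes (see [HJ, Theorem 2.10]):
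$$\Big|\sqrt{b(A_0,B_0)b(A_1,B_1)}-\sqrt{b(A_0,B_1)b(A_1,B_0)}\Big|\le\sqrt{b(A_0,A_1)b(B_0,B_1)}.\tag{1}$$
To recall the proof, call the three square roots $x,y,z$. Delete the nonnegative diagonal of the Gram matrix. The resulting $4\times4$ matrix has trace zero and at most one positive eigenvalue, so its determinant is nonpositive. That determinant equals $(z^2-(x+y)^2)(z^2-(x-y)^2)$, which gives (1).

### 2.2 The group of field automorphisms

Let $E=K(X)$, let $\Omega$ be an algebraic closure of $E$, and put $G=\operatorname{Aut}(\Omega/K)$. A *model* is a normal projective $d$-dimensional variety $Y$ with a $K$-embedding $K(Y)\hookrightarrow\Omega$. Any two models are dominated by a third.

Let $\mathcal N$ be the direct limit of the spaces $N^1(Y)_{\mathbb R}$ under pullback. Nef classes, big classes and the order $\le$ make sense in $\mathcal N$. Define a normalized intersection product by computing on a model that dominates $X$:
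$$A_1\cdots A_d=\frac{(A_1\cdots A_d)_Y}{[K(Y):E]\,(L^d)_X}.$$
This is well defined by the projection formula, and $L^d=1$ in $\mathcal N$. The facts of §2.1 hold in $\mathcal N$.

The group $G$ acts on models by changing the embedding. It therefore acts linearly on $\mathcal N$, preserving nefness, bigness and the order. Only the normalizing factor changes, so
$$(\sigma A_1)\cdots(\sigma A_d)=\tau(\sigma)\,A_1\cdots A_d.$$
Here $\tau(\sigma)=[E':\sigma E]/[E':E]$, for any finite extension $E'$ of $E$ in $\Omega$ containing $\sigma E$. In particular, $\tau$ is multiplicative. Put
$$D_k(\sigma)=(\sigma L)^kL^{d-k}.$$
Then $D_0=1$ and $D_d=\tau$. Given $\sigma_1,\dots,\sigma_r\in G$ and $w=i_1\cdots i_n$, write $\sigma_w=\sigma_{i_1}\cdots\sigma_{i_n}$.

**Lemma 2.1.** Let $F$ be a correspondence with $\max_j\deg_jF\le D$. There are $\sigma_1,\dots,\sigma_r\in G$, with $r\le D$, such that
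$$\deg_kF^n=(L^d)_X\sum_{|w|=n}D_k(\sigma_w)\tag{2}$$
for all $k,n$. Moreover, $M^{-1}L\le\sigma_iL\le ML$ for $M=2dD$.

*Proof.* The $\Omega$-points of $X$ lying over its generic point are the $K$-embeddings $E\to\Omega$. The group $G$ acts transitively on them. Let $x_0$ be the inclusion.

For such a point $x$, let $F(x)$ be the fibre of $F$ over $x$ for the first projection. It is an effective zero-cycle consisting of points of the same kind. We have $F(\sigma x)=\sigma F(x)$, and composition is characterized by $(F'\circ F)(x)=F'(F(x))$. Write
$$F(x_0)=\sum_{i=1}^r[\sigma_ix_0],$$
repeating points according to their multiplicities, including inseparable ones. Then $r=\deg_0F/(L^d)_X\le D$, and by induction $F^n(x_0)=\sum_{|w|=n}[\sigma_wx_0]$.

Let $Z$ be an irreducible correspondence, and suppose that $\sigma x_0$ occurs in $Z(x_0)$. The point $(x_0,\sigma x_0)$ identifies $K(Z)$ with the compositum $E\cdot\sigma E$. Hence
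$$D_k(\sigma)=\deg_kZ/\deg_0Z.$$
The cycle $Z(x_0)$ has degree $\deg_0Z/(L^d)_X$. Summing over its points, and then over the components of $F^n$, gives (2).

If $\sigma_i$ comes from the component $Z$ of $F$, then $D_1(\sigma_i)\le D$ and
$$D_1(\sigma_i^{-1})=D_{d-1}(\sigma_i)/D_d(\sigma_i)=\deg_{d-1}Z/\deg_dZ\le D.$$
Siu's inequality gives $\sigma_i^{\pm1}L\le dD\,L$, which proves the last assertion. ∎

For maps $f_1,\dots,f_r$, choose $\sigma_i\in G$ extending $f_i^*:E\to E$. Then $\sigma_w$ extends $f_w^*$, so
$$\deg_kf_w=(L^d)_X\,D_k(\sigma_w).\tag{3}$$
The same value of $M$ works if $D$ bounds all degrees of the $f_i$.

### 2.3 Degree systems

Fix an alphabet $\mathcal A=\{1,\dots,r\}$ and $c>0$. A *degree system* is a tuple $u=(u_0,\dots,u_d)$ of real functions on finite words, vanishing on the empty word, that satisfies the three conditions below. In them $v,w$ are arbitrary words, $a,b$ are letters, and $\gamma_k=2u_k-u_{k-1}-u_{k+1}$.

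* **(U1)** $u_0=0$, $u_d(vw)=u_d(v)+u_d(w)$, and $\gamma_k(w)\ge0$ for $0<k<d$.
* **(U2)** $u_k(vw)\le u_k(v)+u_k(w)+c$ and $|u_k(aw)-u_k(w)|\le c$.
* **(U3)** For $0<k<d$,
$$|u_k(awb)-u_k(aw)-u_k(wb)+u_k(w)|\le c\,e^{-\gamma_k(w)/2}.$$

These conditions are closed under pointwise convergence and imply $|u_k(w)|\le c|w|$. Thus the space $\mathcal U=\mathcal U(d,r,c)$ of degree systems is compact in the product topology.

For the powers of one map, (U3) is essentially Hu's estimate [Hu]. We use his idea of deriving it from (1).

**Lemma 2.2.** Suppose $M\ge2$ and $M^{-1}L\le\sigma_iL\le ML$ for all $i$. Then $u_k(w)=\log D_k(\sigma_w)$ is a degree system with $c=d^2M^{2d}$.

*Proof.* Condition (U1) follows from log-concavity and the multiplicativity of $\tau$.

Apply the reverse Khovanskii–Teissier inequality with $A=\sigma_vL$, $B=\sigma_{vw}L$ and $C=L$. It gives $D_k(\sigma_{vw})\le\binom dkD_k(\sigma_v)D_k(\sigma_w)$.

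Now put
$$A_0=\sigma_aL,\qquad A_1=L,\qquad B_0=\sigma_{aw}L,\qquad B_1=\sigma_{awb}L,$$
and write $\tau=\tau(\sigma_a)$, so that $M^{-d}\le\tau\le M^d$. We have $M^{-1}A_0\le A_1\le MA_0$ and $M^{-1}B_0\le B_1\le MB_0$. Consequently:

(∗) Any product of $d-l$ classes from $\{A_0,A_1\}$ and $l$ classes from $\{B_0,B_1\}$ is within a factor $M^d$ of $A_0^{d-l}B_0^l=\tau D_l(\sigma_w)$.

Applied to $A_1^{d-k}B_0^k$, this gives $|u_k(aw)-u_k(w)|\le2d\log M$. So (U2) holds.

For (U3), set $m_{ij}=A_1^iA_0^{d-k-i}B_1^jB_0^{k-j}$. For $0\le i<d-k$ and $0\le j<k$, apply (1) with $\Theta=A_1^iA_0^{d-k-1-i}B_1^jB_0^{k-1-j}$. The two square roots on its left side are
$$x=\sqrt{m_{ij}m_{i+1,j+1}},\qquad y=\sqrt{m_{i+1,j}m_{i,j+1}}.$$
By (∗), both are at least $M^{-d}\tau D_k(\sigma_w)$, and
$$|x-y|\le M^d\tau\sqrt{D_{k-1}(\sigma_w)D_{k+1}(\sigma_w)}.$$
Therefore
$$\Big|\log\frac{m_{ij}m_{i+1,j+1}}{m_{i+1,j}m_{i,j+1}}\Big|\le\frac{2|x-y|}{\min(x,y)}\le2M^{2d}e^{-\gamma_k(w)/2}.$$
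The sum of these $k(d-k)$ logarithms telescopes to
$$\log\frac{m_{00}\,m_{d-k,k}}{m_{d-k,0}\,m_{0k}}=u_k(w)+u_k(awb)-u_k(aw)-u_k(wb).$$
Since $2k(d-k)\le d^2$, this proves (U3). ∎

## 3. A gluing lemma

For a word $w$ and $0\le x\le y\le|w|$, let $w[x,y]$ be the subword formed by the letters in positions $x+1,\dots,y$. We use the same notation for bi-infinite sequences.

Let $\chi=(\chi_0,\dots,\chi_d)$ be a concave sequence and put $\kappa_j=2\chi_j-\chi_{j-1}-\chi_{j+1}$. Call $j$ a *corner* if $0<j<d$ and $\kappa_j>0$. Fix $H\ge0$, and fix $\varepsilon>0$ with $10\varepsilon\le\kappa_j$ at every corner. A word $v$ is *$H$-regular* for $u\in\mathcal U$ if
$$\big|u_j(v)-\chi_j|v|\big|\le\varepsilon|v|+H\qquad(0\le j\le d).$$
Set
$$B=c\,e^{2H}\sum_{\ell\ge0}(\ell+1)e^{-\varepsilon\ell},\qquad R=R(H)=\lceil3(H+B)/\varepsilon\rceil .$$
These constants do not depend on $u$, and $B\ge c$.

**Lemma 3.1.** Let $u\in\mathcal U$, and let $w=w_1\cdots w_m$ be a concatenation of words of length at least $R$. Call the positions $|w_1\cdots w_i|$, for $0\le i\le m$, *cuts*. Assume that:

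* (a) every prefix and every suffix of each $w_i$, including $w_i$ itself, is $H$-regular;
* (b) $w[x,y]$ is $H$-regular whenever $y-x\le R$ and the closed interval $[x,y]$ contains a cut.

Then $u_k(w)\ge(\chi_k-2\varepsilon)|w|$ for every $k$.

*Proof.* Write $u_j[x,y]=u_j(w[x,y])$, and similarly for $\gamma_j$. Fix a corner $j$. We prove by induction on $y-x$ that
$$u_j[x,y]\ge u_j[x,p]+u_j[p,y]-B\tag{4}$$
whenever $p$ is a cut and $x\le p\le y$. This is trivial if $x=p$ or $y=p$.

Consider $x<x'\le p\le y'<y$ and put $\ell=y'-x'$. We claim that
$$\gamma_j[x',y']\ge2\varepsilon\ell-4H.\tag{5}$$
If $\ell\le R$, assumption (b) gives $\gamma_j[x',y']\ge(\kappa_j-4\varepsilon)\ell-4H$, which suffices.

Suppose $\ell>R$. The cuts in the interior of $[x',y']$ divide it into $q\le\ell/R+2\le3\ell/R$ pieces. Since $[x',y']$ contains a cut, each piece is a prefix or a suffix of some $w_i$. It is therefore $H$-regular. Note that $q(H+B)\le\varepsilon\ell$. Applying the induction hypothesis $q-1$ times gives
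$$u_j[x',y']\ge(\chi_j-\varepsilon)\ell-q(H+B)\ge(\chi_j-2\varepsilon)\ell.$$
On the other hand, (U2) gives
$$u_{j\pm1}[x',y']\le(\chi_{j\pm1}+\varepsilon)\ell+q(H+c)\le(\chi_{j\pm1}+2\varepsilon)\ell.$$
Hence $\gamma_j[x',y']\ge(\kappa_j-8\varepsilon)\ell\ge2\varepsilon\ell$. This proves (5).

The difference $u_j[x,y]-u_j[x,p]-u_j[p,y]$ equals the telescoping sum
$$\sum_{x<x'\le p}\ \sum_{p\le y'<y}\big(u_j[x'-1,y'+1]-u_j[x'-1,y']-u_j[x',y'+1]+u_j[x',y']\big).$$
At most $\ell+1$ terms have $y'-x'=\ell$. By (U3) and (5), each of them has absolute value at most $ce^{2H}e^{-\varepsilon\ell}$. The sum thus has absolute value at most $B$, and (4) follows.

Inequality (4) also holds for $j=0,d$, by additivity. So if $j$ is a corner, $0$ or $d$, then
$$u_j(w)\ge(\chi_j-\varepsilon)|w|-m(H+B)\ge(\chi_j-2\varepsilon)|w|.$$
Between two consecutive such indices, $\chi_k$ is affine in $k$ and $u_k(w)$ is concave in $k$. The inequality therefore holds for every $k$. ∎

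## 4. Continuity of growth rates

Let $T$ be the shift on $\mathcal A^{\mathbb Z}$, and let $\nu$ be an ergodic invariant probability measure with entropy $h(\nu)$. Fix $u\in\mathcal U$. By (U2) and Kingman's theorem, the limit
$$\chi_j(\nu)=\lim_{n\to\infty}\frac1nu_j(\xi[0,n])$$
exists and is constant for $\nu$-almost every $\xi$. The sequence $\chi_j=\chi_j(\nu)$ is concave, and $|\chi_j|\le c$.

**Proposition 4.1.** For every sufficiently small $\varepsilon>0$ there are an integer $n\ge1$, a set $W\subset\mathcal A^n$ with $\#W\ge e^{n(h(\nu)-\varepsilon)}$, and a neighbourhood $V$ of $u$ in $\mathcal U$, such that
$$u'_k(w)\ge(\chi_k-2\varepsilon)|w|$$
for all $u'\in V$, all $k$, and all concatenations $w$ of words from $W$.

*Proof.* Take $\varepsilon$ as in §3.

*Step 1. For almost every $\xi$ there is $H$ such that all the words $\xi[a,b]$ with $a\le0\le b$ are $H$-regular for $u$.*

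Let $\mathcal G_0$ be the set of $\xi$ satisfying
$$|u_j(\xi[0,n])-n\chi_j|\le\varepsilon n/2+H_0\quad\text{for all } n,j.$$
Choose $H_0$ so large that $\nu(\mathcal G_0)>0$. By Birkhoff's theorem, for almost every $\xi$ the integers $a'\le0$ with $T^{a'}\xi\in\mathcal G_0$ have a positive asymptotic density. The gaps between them are therefore $o(|a'|)$. So there is $H_1=H_1(\xi)$ such that every $a\le0$ admits such an integer $a'\le a$ with
$$(2c+\varepsilon)(a-a')\le\varepsilon|a|/2+H_1.$$
By (U2), deleting the first $a-a'$ letters of $\xi[a',b]$ changes $u_j$ by at most $c(a-a')$. For $b\ge0$ we obtain
$$\begin{aligned}|u_j(\xi[a,b])-(b-a)\chi_j|&\le\tfrac\varepsilon2(b-a)+(2c+\varepsilon)(a-a')+H_0\\&\le\varepsilon(b-a)+H_0+H_1.\end{aligned}$$

*Step 2. Choice of $W$.*

Fix $H$ such that the conclusion of Step 1 holds with this $H$ on a set $\mathcal G$ of positive measure. Put $R=R(H+1)$. Intersecting $\mathcal G$ with a suitable cylinder, we may assume that $\xi[-R,R]$ is the same word for all $\xi\in\mathcal G$.

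By ergodicity, $\nu(\mathcal G\cap T^{-n}\mathcal G)\ge\nu(\mathcal G)^2/2$ for infinitely many $n$. For such an $n\ge R$, put
$$W=\{\xi[0,n]:\xi\in\mathcal G\cap T^{-n}\mathcal G\}.$$
By the Shannon–McMillan–Breiman theorem, for large $n$ the cylinders of length $n$ with measure greater than $e^{-n(h(\nu)-\varepsilon/2)}$ have total measure at most $\nu(\mathcal G)^2/4$. We can therefore fix $n$ with
$$\#W\ge\tfrac14\nu(\mathcal G)^2e^{n(h(\nu)-\varepsilon/2)}\ge e^{n(h(\nu)-\varepsilon)}.$$

*Step 3. Gluing.*

Let $V$ consist of those $u'$ with $|u'_j(v)-u_j(v)|<1$ for all $j$ and all words $v$ of length at most $n$.

A prefix of a word of $W$ has the form $\xi[0,b]$ with $\xi\in\mathcal G$. A suffix has the form $\xi[a,0]$ with $\xi\in\mathcal G$. Moreover, for any $\xi\in\mathcal G$, every word of $W$ begins with $\xi[0,R]$ and ends with $\xi[-R,0]$. So, in a concatenation of words from $W$, a subword of length at most $R$ containing a cut has the form $\xi[a,b]$ with $a\le0\le b$.

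All these words have length at most $n$ and are $H$-regular for $u$. They are thus $(H+1)$-regular for every $u'\in V$. Lemma 3.1, applied to $u'$ and $H+1$, finishes the proof. ∎

Fix $k$ and $t>0$, and put
$$s_n(u)=tc+\log\sum_{|w|=n}e^{tu_k(w)}.$$
This sequence is subadditive by (U2). Hence $P_t(u)=\lim s_n(u)/n=\inf s_n(u)/n$ exists.

**Proposition 4.2.** The function $P_t$ is continuous on $\mathcal U$, and $s_n/n\to P_t$ uniformly. The functions $\frac1n\max_{|w|=n}u_k(w)$ also converge uniformly on $\mathcal U$, to a function $J$ satisfying
$$J(u)=\sup_{|w|\ge1}\ \lim_{m\to\infty}\frac{u_k(w^m)}{m|w|}.\tag{6}$$

*Proof.* As an infimum of continuous functions, $P_t$ is upper semicontinuous.

Apply the subadditive variational principle [CFH, Theorem 1.1] to the continuous subadditive potentials $\xi\mapsto t(u_k(\xi[0,n])+c)$. Together with ergodic decomposition, it states that
$$P_t(u)=\sup_{\nu\ \mathrm{ergodic}}\big(h(\nu)+t\chi_k(\nu)\big).\tag{7}$$
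Fix $\nu$ and a small $\varepsilon$, and take $n,W,V$ from Proposition 4.1. For $u'\in V$, keep only the concatenations of $m$ words from $W$ in the sum defining $s_{nm}(u')$. Letting $m\to\infty$ gives
$$P_t(u')\ge h(\nu)-\varepsilon+t(\chi_k(\nu)-2\varepsilon),$$
where $\chi_k(\nu)$ is the exponent of $u$. By (7), $P_t$ is lower semicontinuous at $u$. So $P_t$ is continuous.

Given $u$ and $\varepsilon>0$, choose $m$ with $s_m(u)/m<P_t(u)+\varepsilon$. By continuity, this inequality holds on a neighbourhood of $u$. Subadditivity gives
$$P_t\le s_n/n\le s_m/m+O(m/n),$$
with an implied constant depending only on $r,c,t$. Finitely many such neighbourhoods cover $\mathcal U$, so the convergence is uniform.

Next,
$$0\le\frac{s_n(u)-tc}{nt}-\frac1n\max_{|w|=n}u_k(w)\le\frac{\log r}t.$$
Since $t$ can be arbitrarily large, the normalized maxima converge uniformly too. Their limit satisfies $J\le P_t/t$.

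The right side of (6) is clearly at most $J(u)$. Conversely, since $h(\nu)\le\log r$, formula (7) provides an ergodic $\nu$ with $\chi_k(\nu)\ge J(u)-(1+\log r)/t$. Any word $w\in W$ from Proposition 4.1 satisfies $u_k(w^m)\ge(\chi_k(\nu)-2\varepsilon)m|w|$ for all $m$. Letting $\varepsilon\to0$ and $t\to\infty$ proves (6). ∎

## 5. Proofs of Theorems A and B

The next lemma extends the known semicontinuity of ordinary degrees [BBS, X2].

**Lemma 5.1.** For a family of correspondences, the function $s\mapsto\deg_kF_s$ is lower semicontinuous and takes finitely many values. The fibrewise composite of two families is again a family.

*Proof.* By Zariski's main theorem, $\mathcal Z$ is a schematically dense open subscheme of a scheme $\overline{\mathcal Z}$ finite over $\mathcal X\times_S\mathcal X$. The number $\deg_kF_s$ is the degree of $(p^*L)^{d-k}(q^*L)^k$ on the closure of the cycle $[\mathcal Z_s]$. It is unchanged by field extension.

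Suppose that $S$ is integral. Over a dense open subset of $S$, the scheme $\overline{\mathcal Z}$ is flat and the fibres of $\overline{\mathcal Z}\setminus\mathcal Z$ have dimension less than $d$. Intersection numbers are constant in flat projective families, so $\deg_kF_s$ is constant on this subset. For general $S$, base change and Noetherian induction show that the function has finitely many values and constructible level sets.

It remains to show that it does not increase under specialization. We may base change to a discrete valuation ring and then form $\overline{\mathcal Z}$. This scheme is flat over the base, because $\mathcal Z$ is flat and schematically dense. The cycle of its special fibre is the closure of $[\mathcal Z_s]$ plus an effective cycle. Since $p^*L$ and $q^*L$ are nef, the inequality follows.

Given a second family $(\mathcal Z',p',q')$, consider $\mathcal Z\times_{q,\mathcal X,p'}\mathcal Z'$. Its two outer projections are flat and quasi-finite. It surjects onto $S$, because $q(\mathcal Z_s)$ and $p'(\mathcal Z'_s)$ are nonempty open subsets of an irreducible variety. Its fibre over a geometric generic point $x$ of $\mathcal X_s$ is finite and flat over $p^{-1}(x)$, so lengths multiply. It therefore defines the correspondence $x\mapsto F'_s(F_s(x))$. ∎

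*Proof of Theorem A.* By Lemmas 2.1 and 2.2, $F$ gives an element of $\mathcal U(d,r,c)$, where $r\le D$ and $c$ depends only on $d$ and $D$. There are finitely many such spaces, and $1\le(L^d)_X\le\deg_0F\le D$. Part 1 now follows from (2) and Proposition 4.2 with $t=1$.

In a family, the degrees $\deg_jF_s$ are bounded, and each function $s\mapsto\frac1n\log\deg_kF_s^n$ is lower semicontinuous, by Lemma 5.1. By part 1 these functions converge uniformly to $\log\lambda_k(F_s)$. A uniform limit of lower semicontinuous functions is lower semicontinuous. This proves part 2. ∎

*Proof of Theorem B.* By (3), the degree system of $f_1,\dots,f_r$ satisfies $J(u)=\log\widehat\lambda_k$. The asserted formula is then (6).

In a family, the constant $c$ can be chosen independently of $s$. The functions $\frac1n\log\max_{|w|=n}\deg_kf_{w,s}$ are lower semicontinuous by Lemma 5.1, and they converge uniformly by Proposition 4.2. Their limit is therefore lower semicontinuous. ∎

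## 6. Proof of Theorem C

### 6.1 The exponential rate

Let $u$ and $u'$ be the one-letter degree systems of $f_\eta$ and $f_s$, viewed as functions of the word length. By Lemma 5.1 they have a common constant $c$, independent of $s$, and $u'_j\le u_j$ for all $j$. Here we use that the volume of the polarization is constant on $S$. In particular, $\lambda_k(f_s)\le\lambda_k(f_\eta)$.

Put $\chi_j=\log\lambda_j(f_\eta)$. Since $\rho>\theta$, we can choose $\varepsilon>0$ with $e^{-(\kappa_j-4\varepsilon)/2}\le\rho$ at every corner $j$. Enlarging $C$ handles any bounded range of $N$. We may therefore assume that
$$|u_i(n)-n\chi_i|\le\varepsilon n\quad(n\ge N,\ 0\le i\le d),\qquad\beta:=\frac{2c\rho^N}{1-\rho}\le\varepsilon.$$
These conditions on $N$ do not involve $s$.

Fix a corner $j$. Put $v(n)=u_j(n+1)-u_j(n)$ and $v'(n)=u'_j(n+1)-u'_j(n)$. By (U3), $|v(n+1)-v(n)|\le c\rho^n$ for $n\ge N$. So $v(n)$ converges, necessarily to $\chi_j$, and
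$$|v(N)-\chi_j|\le\beta/2.$$
By hypothesis, $u'_j(N)=u_j(N)$ and $v'(N)=v(N)$.

We claim that $|v'(n)-\chi_j|\le\beta$ for all $n\ge N$. This holds for $n=N$. Suppose it holds from $N$ up to $n$. For $N\le m\le n$ we then have
$$u'_j(m)\ge m(\chi_j-\varepsilon),\qquad u'_{j\pm1}(m)\le u_{j\pm1}(m)\le m(\chi_{j\pm1}+\varepsilon).$$
Condition (U3) for $u'$ gives $|v'(m+1)-v'(m)|\le c\rho^m$. Summing over $m$ yields $|v'(n+1)-v'(N)|\le\beta/2$, which proves the claim.

Thus $\log\lambda_j(f_s)\ge\chi_j-\beta$ at every corner. This also holds for $j=0$. It holds for $j=d$ by additivity and the hypothesis at $N+1$. Between these indices $\chi_k$ is affine and $\log\lambda_k(f_s)$ is concave, so it holds for all $k$. Hence
$$\lambda_k(f_\eta)-\lambda_k(f_s)\le\beta\,\lambda_k(f_\eta),$$
which is the required bound.

### 6.2 Optimality

Consider Xie's example [X1, §4.3], recalled in [X2]:
$$f[x:y:z]=[xy:\ xy-2z^2:\ yz+3z^2].$$
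It defines a family of birational maps of $\mathbb P^2$ over $\mathbb Z[1/2]$. Xie showed that $\lambda_1(f_{\mathbb Q})=2$, while $\lambda_1(f_p)<2$ for every odd prime $p$. Thus $\theta=1/2$, and $\deg_1f_{\mathbb Q}^n=2^n$ for all $n$.

Let $m=m(p)$ be the least integer with $\deg_1f_p^m<2^m$. It is finite, and it tends to infinity with $p$ by Lemma 5.1. The hypothesis of part 1 holds with $N=m-2$. Submultiplicativity of degrees on $\mathbb P^2$ gives
$$2-\lambda_1(f_p)\ge2-(2^m-1)^{1/m}\ge2^{1-m}/m.$$
So the conclusion of part 1 fails for every $\rho<\theta$.

### 6.3 The drop locus

We use the following bounds for the Hilbert function $\mathsf H$ of an integral projective variety of dimension $d$ and degree $\Delta$ over an algebraically closed field. For $t\ge\Delta$,
$$\sum_{i=0}^{\Delta-1}\binom{t-i+d}d\ \le\ \mathsf H(t)\ \le\ \Delta\binom{t+d}d.\tag{8}$$
The upper bound is due to Chardin [Ch]. The lower bound is the Hilbert function of a hypersurface of degree $\Delta$ in $\mathbb P^{d+1}$; see [So].

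**Lemma 6.1.** For each $n\ge1$ there is $Q_n\in\Lambda[y]\setminus\mathfrak p$, of size $e^{O(n)}$, such that $Q_n(s)\ne0$ implies $\deg_jf_s^n=\deg_jf_\eta^n$ for all $j$.

*Proof.* Replacing the polarization by a power multiplies all degrees by one constant. We may thus assume that it comes from an embedding in a projective space, with coordinates $x$.

Choose forms $h_i$ in $x$, with coefficients in $\Lambda[y]$, that generate the homogeneous prime ideal of $\mathcal X_\eta$. Choose a tuple $\phi$ of such forms, of a common degree $e\ge1$, that defines $f_\eta$. Geometric integrality of the affine cone spreads out over a dense open subset of $S$. So there is $Q_0\notin\mathfrak p$ such that, wherever $Q_0(s)\ne0$, the $h_i$ generate the prime ideal of the geometric fibre and $\phi$ defines $f_s$. We consider only such $s$.

The formal $n$-fold composite $\phi^{(n)}$ defines $f_s^n$, because $f_s$ is dominant. Its entries have degree $e^n$ in $x$, and their sizes as polynomials in $(x,y)$ grow at most exponentially in $n$.

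In the Segre embedding, the graph of $f_s^n$ is an integral variety of degree
$$\Delta_s=\sum_j\binom dj\deg_jf_s^n.$$
The number $\Delta=\Delta_\eta$ is at most exponential in $n$. The Hilbert function $\mathsf H_s(t)$ of this graph is the dimension of the span of the products
$$x^\alpha(\phi^{(n)})^\beta,\qquad|\alpha|=|\beta|=t,$$
modulo the ideal $(h_i)$.

Take $t=d\Delta^2+1$. Form the matrix over $\Lambda[y]$ whose columns are the coefficient vectors of these products and of all monomial multiples of the $h_i$ of the same degree in $x$. The dimensions of this matrix and the sizes of its entries are at most exponential in $n$. The same is therefore true of the sizes of its minors. Let $Q_n$ be $Q_0$ times a minor of largest order that does not lie in $\mathfrak p$.

The rank of the matrix at $s$ is $\mathsf H_s(t)$ plus the rank of the second group of columns. The latter rank is at most its value at $\eta$. Hence $Q_n(s)\ne0$ implies $\mathsf H_s(t)\ge\mathsf H_\eta(t)$. By (8),
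$$\Delta_s\ge\Delta(1-\Delta/t)^d\ge\Delta-d\Delta^2/t>\Delta-1.$$
Each summand of $\Delta_s$ is an integer and is at most the corresponding summand of $\Delta$. So all the summands agree. ∎

To prove part 2, fix $\rho$ and the constant $C$ from part 1. Choose the least $N\ge1$ with $C\rho^N<\varepsilon$, so that $N=O(1+\log(1/\varepsilon))$. Then $Q=Q_NQ_{N+1}$ has size $O(\varepsilon^{-A})$ for some $A>0$. By part 1, it vanishes wherever some dynamical degree drops by at least $\varepsilon$. ∎

Finally, spread out a map defined over $\mathbb Q$ to $\mathbb Z[1/b]=\mathbb Z[y]/(by-1)$. Every prime $p\nmid b$ with a drop of at least $\varepsilon$ divides the nonzero integer $b^{\deg Q}Q(1/b)$. The sum of $\log p$ over these primes is therefore $O(\varepsilon^{-A})$. This gives the estimate for $\lambda_k(f_p)$ stated in the introduction.

## 7. Proof of Theorem D

The argument is modelled on Bochi's inequality for matrices [Bo]. Siu's inequality replaces the simultaneous diagonalization of two norms.

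Take the $\sigma_i$ from Lemma 2.1, and let $\Phi=\sum_i\sigma_i$ act on $\mathcal N$. This operator preserves nefness and the order. By (2), $\Phi^nL\cdot L^{d-1}=\delta_n$. Siu's inequality gives $\Phi^nL\le d\delta_nL$. In particular, $\Phi L\le\mu L$ for $\mu=d\delta_1$.

Fix $\rho>\lambda_1(F)$ and choose $n\ge1$ with $d\delta_n\le\rho^n$. The class
$$H=\sum_{j=0}^{n-1}\rho^{-j}\Phi^jL$$
is nef and big, and it satisfies $\Phi H\le\rho H$. For $1\le i\le d$, define the order-preserving linear form
$$\varphi_i(A)=\frac{A\cdot H^{i-1}L^{d-i}}{H^{i-1}L^{d-i+1}},$$
and put $r_i=\varphi_i(H)$. Then $\varphi_i(L)=1$, and log-concavity gives $r_1\ge\dots\ge r_d>0$.

For a nef class $A$ and real numbers $x\ge0$, $y>0$, we have
$$\varphi_i(A)\le x+yr_i\ \text{ for all } i\quad\Longrightarrow\quad A\le d(xL+yH).\tag{9}$$
Indeed, put $B=xL+yH$. The hypothesis says that $\varphi_i(A)\le\varphi_i(B)$ for all $i$. Expanding $B^{d-1}$ gives $A\cdot B^{d-1}\le B^d$, and Siu's inequality applies.

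Set $C_0=0$ and $C_{j+1}=d(C_j+1)$. We prove for $0\le j\le d$ that
$$\varphi_i(\Phi^jL)\le C_j\rho\mu^{j-1}\qquad(d-j<i\le d).\tag{10}$$
For $j=0$ there is nothing to prove. Assume (10) for some $j<d$. For the remaining indices $i\le d-j$ we have
$$\varphi_i(\Phi^jL)\le\mu^j\le\mu^jr_i/r_{d-j}.$$
Thus (9) gives
$$\Phi^jL\le d\big(C_j\rho\mu^{j-1}L+\mu^jH/r_{d-j}\big).$$
Applying $\Phi$, we get
$$\Phi^{j+1}L\le d\rho\mu^j\big(C_jL+H/r_{d-j}\big).$$
For $i\ge d-j$ we have $r_i\le r_{d-j}$. Applying $\varphi_i$ therefore proves (10) for $j+1$.

Take $j=d$ and $i=1$ in (10). Since $C_d=d+d^2+\dots+d^d\le2d^d$, we obtain
$$\delta_d\le2d^d\rho\,(d\delta_1)^{d-1}.$$
Letting $\rho$ decrease to $\lambda_1(F)$ proves the inequality.

For the last assertion, let $d\ge2$ and consider the birational map of $\mathbb P^d_{\mathbb C}$ given in affine coordinates by
$$f(x_1,\dots,x_d)=(x_1+x_2^m,\ \dots,\ x_{d-1}+x_d^m,\ x_d).$$
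All its iterates have degree at most $m^{d-1}$, so $\lambda_1(f)=1$. For $1\le j<d$ we have $\delta_j=m^j$. Hence $\delta_j/\delta_1^{j-1}=m$, which is unbounded. ∎

## References

[BBS] C. Böhning, H.-C. Graf von Bothmer, P. Sosna, *Some properties of dynamical degrees with a view towards cubic fourfolds*, arXiv:1509.08688.

[BF] E. Breuillard, K. Fujiwara, *On the joint spectral radius for isometries of non-positively curved spaces and uniform growth*, Ann. Inst. Fourier 71 (2021).

[BH] P. Brändén, J. Huh, *Lorentzian polynomials*, Ann. of Math. 192 (2020).

[Bo] J. Bochi, *Inequalities for numerical invariants of sets of matrices*, Linear Algebra Appl. 368 (2003).

[BW] M. A. Berger, Y. Wang, *Bounded semigroups of matrices*, Linear Algebra Appl. 166 (1992).

[CFH] Y.-L. Cao, D.-J. Feng, W. Huang, *The thermodynamic formalism for sub-additive potentials*, Discrete Contin. Dyn. Syst. 20 (2008).

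[Ch] M. Chardin, *Une majoration de la fonction de Hilbert et ses conséquences pour l'interpolation algébrique*, Bull. Soc. Math. France 117 (1989).

[Da] N.-B. Dang, *Degrees of iterates of rational maps on normal projective varieties*, Proc. Lond. Math. Soc. 121 (2020).

[DS] T.-C. Dinh, N. Sibony, *Upper bound for the topological entropy of a meromorphic correspondence*, Israel J. Math. 163 (2008).

[FS] D.-J. Feng, P. Shmerkin, *Non-conformal repellers and the continuity of pressure for matrix cocycles*, Geom. Funct. Anal. 24 (2014).

[GS] M. Goldstein, W. Schlag, *Hölder continuity of the integrated density of states for quasi-periodic Schrödinger equations and averages of shifts of subharmonic functions*, Ann. of Math. 154 (2001).

[HJ] F. Hu, C. Jiang, *Uniform Turán estimates and sharp bounds for degree and mixed orbit growth*, arXiv:2609.29877.

[Hu] F. Hu, *Degree growth of rational and meromorphic self-maps*, arXiv:2610.18094.

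[JL] C. Jiang, Z. Li, *Algebraic reverse Khovanskii–Teissier inequality via Okounkov bodies*, Math. Z. 305 (2023).

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[OR] E. Oregón-Reyes, *Properties of sets of isometries of Gromov hyperbolic spaces*, Groups Geom. Dyn. 12 (2018).

[SC] J. H. Silverman, G. S. Call, *Degeneration of dynamical degrees in families of maps*, arXiv:1609.02119.

[So] M. Sombra, *Bounds for the Hilbert function of polynomial ideals and for the degrees in the Nullstellensatz*, J. Pure Appl. Algebra 117/118 (1997).

[Tr] T. T. Truong, *Relative dynamical degrees of correspondences over a field of arbitrary characteristic*, J. Reine Angew. Math. 758 (2020).

[X1] J. Xie, *Periodic points of birational transformations on projective surfaces*, Duke Math. J. 164 (2015).

[X2] J. Xie, *Algebraic dynamics and recursive inequalities*, arXiv:2402.12678.
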